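\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\DC}{\mathrm{DC}(c,\tau)}
\newcommand{\cX}{\mathcal X}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Droplets in a quasiperiodic field]{Metal--insulator transition for droplets in the quasiperiodic XXZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $N$-magnon bound states of the XXZ chain in a weak cosine field pass from purely absolutely continuous spectrum to Anderson localization, and we compute the critical field up to a factor which tends to one as $N$ or the anisotropy grows. At large anisotropy, the droplet spectrum is localized for all particle numbers as soon as the field exceeds the Aubry--Andr\'e threshold.
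\end{abstract}
\maketitle

\section{Introduction and main results}

We study the ferromagnetic XXZ chain with anisotropy $\Delta>1$ in a quasiperiodic field:
$$
H=\sum_{i\in\Z}\Big[\frac{1-\sigma^z_i\sigma^z_{i+1}}4-\frac{\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1}}{4\Delta}+\lambda\cos2\pi(\theta+i\alpha)\,\frac{1-\sigma_i^z}2\Big],
$$
where $\alpha\in(0,1)$ and $\theta\in\T=\R/\Z$. In fermionic variables, this is the interacting Aubry--Andr\'e model. The number $N$ of down spins (particles) is conserved. Let $\cX_N=\{x\in\Z^N\colon x_1<\dots<x_N\}$, and write $x\sim y$ if $y$ is obtained by moving one particle of $x$ by one site. The $N$-particle part of $H$ acts on $\ell^2(\cX_N)$ by
\begin{equation}\label{HN}
(H_N(\theta)\psi)(x)=\big(W(x)+\lambda V_\theta(x)\big)\psi(x)-\frac1{2\Delta}\sum_{y\sim x}\psi(y).
\end{equation}
Here $W(x)$ is the number of clusters of consecutive particles, and $V_\theta(x)=\sum_j\cos2\pi(\theta+x_j\alpha)$. We write
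$$
\Delta=\cosh\rho,\qquad q=e^{-\rho},\qquad \Gamma=1-\Delta^{-1},\qquad I=(-\infty,\tanh\rho+\Gamma/2].
$$
For $\lambda=0$ and large $N$, the spectrum in $I$ is a narrow band of {\it droplets}, in which all $N$ particles travel together \cite{NS,NSS}.

For $N=1$, \eqref{HN} is the almost Mathieu operator. As predicted in \cite{AA} and proved in \cite{J}, for a.~e.\ $(\alpha,\theta)$ it has purely absolutely continuous spectrum if $|\lambda|<1/\Delta$, and Anderson localization if $|\lambda|>1/\Delta$. The effect of interactions on this transition has been studied numerically, for example in \cite{IORH} and, for bound pairs, in \cite{DO}. Rigorous results include decay of ground state correlations at weak hopping and weak interaction \cite{M}, and localization of two particles in a large field, away from finitely many energies \cite{BK}. Both concern regimes far from the transition.

More is known for a random field. Localization of arbitrarily large droplets was proposed in \cite{FS} as a form of many-body localization. It was proved in \cite{BW,EKS}; see \cite{EK} for higher energies. These proofs use independence of the values of the field. It is therefore natural to ask whether droplets are also localized by a quasiperiodic field, and at which strength of the field this happens. We know of no published answer to either question.

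Let $\|t\|=\operatorname{dist}(t,\Z)$. For $c>0$ and $\tau>1$, let $\DC$ be the set of $\alpha$ with $\|k\alpha\|\ge ck^{-\tau}$ for all $k\ge1$. Let $\Theta(\alpha)$ be the full measure set of $\theta$ such that $\|2\theta+k\alpha\|\ge c'(1+|k|)^{-\tau'}$ for all $k\in\Z$ and some $c',\tau'>0$. Define
\begin{equation}\label{crit}
\lambda_c(N)=\frac{\tanh\rho}{\sinh N\rho}\cdot\frac{\vartheta(\alpha)}{|\sin\pi N\alpha|},\qquad
\vartheta(\alpha)=\sin\pi\alpha\prod_{n\ge1}\frac{|1-q^{2n}e^{2\pi i\alpha}|^2}{(1-q^{2n})^2}.
\end{equation}
In terms of the Jacobi theta function, $\vartheta(\alpha)=\theta_1(\pi\alpha,q)/\theta_1'(0,q)$. By {\it localization in $I$} we mean that the spectral subspace of $I$ has a basis of exponentially decaying eigenfunctions.

\begin{theorem}\label{main}
Fix $c$, $\tau$, $\Delta_0>1$ and $0<\delta<1$. There exist $M,\lambda_0>0$ such that the following holds whenever $\alpha\in\DC$, $\Delta\ge\Delta_0$ and $N\rho\ge M$.
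\begin{enumerate}
\item If $|\lambda|\le(1-\delta)\lambda_c(N)$, then for a.~e.\ $\theta$ the spectrum of $H_N(\theta)$ in $I$ is non-empty and purely absolutely continuous.
\item If $(1+\delta)\lambda_c(N)\le|\lambda|\le\lambda_0\|N\alpha\|$, then $H_N(\theta)$ has localization in $I$ for every $\theta\in\Theta(\alpha)$.
\end{enumerate}
\end{theorem}

For fixed $\lambda$, the upper bound in (2) excludes a set of particle numbers of density $O(|\lambda|)$. These are recovered by removing a null set of frequencies.

\begin{theorem}\label{allN}
In the same setting, there exists $\lambda_1>0$ with the following property. Let $\Delta\ge\Delta_0$ and $0<|\lambda|\le\lambda_1$. Then, for a.~e.\ $(\alpha,\theta)\in\DC\times\T$, the operator $H_N(\theta)$ has localization in $I$ for every $N$ such that $N\rho\ge M$ and $|\lambda|\ge(1+\delta)\lambda_c(N)$. In particular, this holds for all but finitely many $N$.
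\end{theorem}

\begin{cor}\label{whole}
Given $c,\tau$, there exist $\Delta_1,\lambda_1>0$ such that, if $\Delta\ge\Delta_1$ and $1/\Delta<|\lambda|\le\lambda_1$, then for a.~e.\ $(\alpha,\theta)\in\DC\times\T$ all operators $H_N(\theta)$, $N\ge1$, have localization in $I$.
\end{cor}

\begin{remark}
The threshold $1/\Delta$ in Corollary \ref{whole} cannot be lowered, because of the sector $N=1$. The condition $N\rho\ge M$ covers both large droplets at any $\Delta>1$ and all $N$ at large $\Delta$.
\end{remark}

\begin{remark}
The critical field is not monotone in $N$. Fix $\Delta$, and let $N$ be a large continued fraction denominator of $\alpha$. Then $\lambda_c(N)\ge C^{-1}N\lambda_c(N\pm1)$. Hence there are fields in which droplets of size $N$ are extended, while those of sizes $N-1$ and $N+1$ are localized.
\end{remark}

\begin{remark}
The results describe the spectral type in $I$. We do not prove dynamical bounds uniform in $N$, such as those of \cite{EKS}. We make no claim about higher energies, or about the window $(1-\delta)\lambda_c<|\lambda|<(1+\delta)\lambda_c$.
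\end{remark}

\noindent{\bf Structure of the paper.} Section 2 describes the droplet band at $\lambda=0$ and computes the average of the field in a droplet. In Section 3 we reduce the problem to an operator on $\ell^2(\Z)$. The reduction is uniform in $N$ because the sum of the field over a cluster is a boundary term, so that $V_\theta$ is bounded by a multiple of $W$.

The reduced operator has hopping of infinite range which depends on the phase. The related results in the literature, such as \cite{BJ,HS1,HS2,LWYZ}, appear not to cover this case, so we prove what we need in Sections 4 and 5. We combine the interpolation argument of \cite{J} with a count of zeros of determinants, as in \cite{HS1}, and with Aubry duality \cite{GJLS}.

Sections 6 and 7 treat the values of $N$ for which the contributions of the two ends of the droplet almost cancel. A symmetry of the domain wall shows that the cancellation is never complete. Localization then follows by the scheme of \cite{BG} and \cite[Chapter 11]{B}.

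\section{Preliminaries on the chain without field}

Let $e(t)=e^{2\pi it}$ and $\Delta_0=\cosh\rho_0$. In this section and the next, constants depend only on $\Delta_0$ and $c$. We assume that $N\rho$ is large, and we use only $\|\alpha\|\ge c$ about the frequency. Note that $N^aq^{bN}\to0$ as $N\rho\to\infty$ for any $a,b>0$, uniformly in $\rho\ge\rho_0$.

Let $H^0$ be the operator \eqref{HN} with $\lambda=0$. A configuration $x$ has $2W(x)$ neighbors. Hence the form of $H^0$ is the sum over all edges $\{x,y\}$ of
\begin{equation}\label{edge}
\frac{|a|^2+|b|^2}2-\frac{\re\bar ab}\Delta=\frac{|q^{1/2}a-q^{-1/2}b|^2}{2\Delta}+\frac{\tanh\rho}2\big(|a|^2-|b|^2\big),
\end{equation}
where $a=\psi(x)$, $b=\psi(y)$. The left hand side shows that
\begin{equation}\label{HW}
H^0\ge\Gamma W.
\end{equation}
We will use the following theorem on the kink Hamiltonian \cite{KN}; see also \cite[Section 2]{NS}.

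\begin{prop}\label{kink}
Consider configurations of a fixed number of particles in a finite interval, and the form $\frac1{2\Delta}\sum|q^{1/2}\psi(x)-q^{-1/2}\psi(y)|^2$, summed over all jumps $x\to y$ of a particle to the right. Its kernel is spanned by $q^{\sum_jx_j}$, and the rest of its spectrum lies in $[\Gamma,\infty)$.
\end{prop}

By testing on finitely supported functions, we see that the same is true on a half-line.

Put $m=\lceil N/2\rceil$ and $\nu=(N+1)/2-m\in\{0,1/2\}$. As coordinates on $\cX_N$ we use $X=x_m$ and the gaps $g_j=x_{j+1}-x_j-1$, $1\le j<N$. The position operator on $\ell^2(\Z)$ is also denoted by $X$. Let $d_j=\min(j,N-j)$. Below, the sign $\pm$ attached to an index $j$ is $+$ for $j\ge m$ and $-$ for $j<m$. Set
$$
Y=\sum_jx_j-N\nu=NX+\sum_j\pm d_jg_j.
$$
The Fourier transform in $X$ decomposes $H^0$ into operators $H^0(k)$, $k\in\T$, which describe its action on functions $e(kX)\varphi(g)$. Define
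$$
\omega_j(k)=\frac{\sinh(N-d_j)\rho+e(\pm k)\sinh d_j\rho}{\sinh N\rho},
$$
$$
\varphi_k(g)=\prod_j\big(1-\omega_j(k)\omega_j(-k)\big)^{1/2}\omega_j(k)^{g_j},\qquad
\varphi_*(g)=\prod_j(1-q^{2d_j})^{1/2}q^{d_jg_j}.
$$
For real $k$ these are unit vectors; $\varphi_k$ is the bound state given by the Bethe ansatz, cf.\ \cite{NSS}. Let $J\colon\ell^2(\Z)\to\ell^2(\cX_N)$ be the isometry which acts in the Fourier representation as multiplication by $\varphi_k$, and let $J_*u=u\otimes\varphi_*$.

\begin{lemma}\label{bethe}
We have $H^0(k)\varphi_k=E(k)\varphi_k$, where
$$
E(k)=\tanh\rho\coth N\rho-t_N\cos2\pi k,\qquad t_N=\frac{\tanh\rho}{\sinh N\rho}.
$$
Moreover, $\|J-J_*\|\le CNq^{N/2}$, and $\|e^{sY}Je^{-sNX}\|\le C$ for real $|s|\le\rho_0/8$.
\end{lemma}

\begin{proof}
Let $\xi_j=(\sinh j\rho+e(k)\sinh(N-j)\rho)/\sinh N\rho$ for $0\le j\le N$. Then $\xi_{j-1}+\xi_{j+1}=2\Delta\xi_j$, and $e(kX)\varphi_k$ is proportional to $e(kx_1)\prod\xi_j^{g_j}$. By continuity, we may assume that all $\xi_j\ne0$. If $g_j>0$, the two jumps which decrease $g_j$ multiply this function by $\xi_{j-1}/\xi_j$ and $\xi_{j+1}/\xi_j$. They cancel the contribution of this gap to $W$. Only the outward jumps of the two extreme particles remain, so the eigenvalue is $1-(\xi_1/\xi_0+\xi_{N-1})/2\Delta=E(k)$.

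For real $k$ we have $|\omega_j(k)-q^{d_j}|\le Cq^{N/2}$. Comparing the tensor products factor by factor gives the bound on $J-J_*$. The operator $e^{sY}Je^{-sNX}$ is multiplication by $e^{s\sum\pm d_jg_j}\varphi_{k'}$, where $k'=k+isN/2\pi$. Both $|\omega_j(k')|$ and $|\omega_j(-k')|$ are at most
$$
q^{d_j}+q^{N/2}e^{|s|N}\le e^{-|s|d_j}\big(q^{d_j/2}+q^{N/4}\big).
$$
Hence the norm of this vector is at most $\exp\big(C\sum_j(q^{d_j}+q^{N/2})\big)\le C$.
\end{proof}

The existence of a gap above the droplet band is due to \cite{NS}. We give a short proof of the version that we need.

\begin{lemma}\label{gap}
The eigenvalue $E(k)$ is simple, $|E(k)-\tanh\rho|\le\Gamma/4$, and the rest of the spectrum of $H^0(k)$ lies in $[\tanh\rho+3\Gamma/4,\infty)$.
\end{lemma}

\begin{proof}
The bound on $E(k)$ follows from its formula. By the min-max principle, it remains to show that $H^0(k)\ge\tanh\rho+3\Gamma/4$ on a subspace of codimension one. If $\Delta\ge5$, this follows from \eqref{HW}, since $W\ge2$ for $g\ne0$ and $2\Gamma\ge1+3\Gamma/4$.

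If $\Delta<5$, then $N$ is large. Fix an integer $r\in[N/3,2N/3]$. Discard the edges along which particle $r$ moves, and orient all other jumps away from that particle. At each vertex, the number of outgoing edges minus the number of incoming ones is $2-\mathbf 1_{g_{r-1}>0}-\mathbf 1_{g_r>0}$. For fixed $x_r$, the first terms in the right hand side of \eqref{edge} add up to two independent kink Hamiltonians on half-lines. Proposition \ref{kink} gives
$$
H^0\ge\tanh\rho+\Gamma(1-\Pi_r)-\tfrac12(\mathbf 1_{g_{r-1}>0}+\mathbf 1_{g_r>0}),
$$
where the fiber of $\Pi_r$ is the projection onto $e(k(x_r-X))\prod_{j<r}q^{jg_j}\prod_{j\ge r}q^{(N-j)g_j}$. This vector differs from $\varphi_*$ only in the factors with $j$ between $r$ and $m$. Each of them is within $Cq^{N/3}$ of $\delta_0$, so $\|\Pi_r-\Pi_m\|\le CNq^{N/3}$. The average of the last term over $r$ is at most $CW/N$ in absolute value. By \eqref{HW},
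$$
(1+C/N)H^0(k)\ge\tanh\rho+\Gamma-CNq^{N/3}\quad\text{on }\varphi_*^\perp.\qedhere
$$
\end{proof}

\begin{lemma}\label{form}
For real $\theta$, the operator $J_*^*V_{\theta-\nu\alpha}J_*$ is multiplication by
$$
F_N\cos2\pi(\theta+n\alpha)+O(Nq^N),\qquad F_N=\frac{\sin\pi N\alpha}{\vartheta(\alpha)}.
$$
\end{lemma}

\begin{proof}
Let $Q=q^2$, $\zeta=e(\alpha)$, $\Pi=\vartheta(\alpha)/\sin\pi\alpha$, and
$$
f_r=\prod_{d>r}\frac{1-Q^d}{1-Q^d\zeta}=1+O(Q^{r+1}).
$$
Write $(a)_\infty=\prod_{n\ge0}(1-aQ^n)$. For $|z|<1$, the $q$-binomial theorem gives
$$
\sum_{r\ge0}z^rf_r=\frac{(Q)_\infty(Q\zeta z)_\infty}{(Q\zeta)_\infty(z)_\infty}.
$$
Subtracting $(1-z)^{-1}$ and letting $z\to\zeta^{-1}$, we obtain a form of the one-point formula of Bloch and Okounkov \cite{BO}:
\begin{equation}\label{BOeq}
\sum_{r\ge0}\zeta^{-r}(f_r-1)=\frac{\Pi^{-1}-1}{1-\zeta^{-1}}.
\end{equation}

Under the probability measure $|\varphi_*|^2$, the gaps are independent geometric variables with ratios $Q^{d_j}$. Up to $O(q^N)$, the mean of $\zeta^{x_j-X}$ is therefore $\zeta^{j-m}f_{N-j}$ for $j\ge m$, and $\zeta^{j-m}\overline{f_{j-1}}$ for $j<m$. By \eqref{BOeq} and its conjugate, the mean of $\sum_j\zeta^{x_j-X}$ is, up to $O(Nq^N)$,
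$$
\sum_{j=1}^N\zeta^{j-m}+(\Pi^{-1}-1)\Big(\frac{\zeta^{N-m}}{1-\zeta^{-1}}+\frac{\zeta^{1-m}}{1-\zeta}\Big)=\Pi^{-1}\sum_{j=1}^N\zeta^{j-m}=e(\nu\alpha)F_N.
$$
Multiply by $e(\theta-\nu\alpha+n\alpha)$ and take the real part.
\end{proof}

\section{The effective operator}

For $h>0$, let $\mathcal A_h$ be the class of operator families on $\ell^2(\Z)$ of the form
$$
(K(\theta)u)(n)=\sum_{a,b\in\Z}c_{ab}\,e\big(a(\theta+(n+b/2)\alpha)\big)u(n+b),\qquad c_{ab}=c_{-a,-b}\in\R,
$$
with $\|K\|_h:=\sum|c_{ab}|e^{h(|a|+|b|)}<\infty$. The conditions on $c_{ab}$ say that $K(\theta)$ is self-adjoint for real $\theta$, and that the reflection $n\mapsto-n$ takes $K(\theta)$ to $K(-\theta)$. Let $S$ be the shift on $\ell^2(\Z)$.

\begin{prop}\label{eff}
There exist $h\in(0,1)$ and $\lambda_*>0$ such that, for real $|\lambda|\le\lambda_*$, the restriction of $H_N(\theta-\nu\alpha)$ to the spectral subspace of $I$ equals $U(\theta)K(\theta)U(\theta)^*$. Here $U$ is an isometry onto that subspace with exponentially decaying kernel, $\|U-J\|\le C|\lambda|$, and $K\in\mathcal A_h$ satisfies
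\begin{equation}\label{cab}
|c_{ab}|\le Ce^{-4h(|a|+N|b|)},
\end{equation}
\begin{equation}\label{expansion}
K(\theta)=\tanh\rho\coth N\rho-\frac{t_N}2(S+S^*)+\lambda F_N\cos2\pi(\theta+X\alpha)+R(\theta),
\end{equation}
with $\|R\|_h\le C|\lambda|(Nq^{N/4}+|\lambda|)$.
\end{prop}

\begin{proof}
The sum of the field over a cluster occupying the sites between two half-integers $l<r$ is
\begin{equation}\label{telescope}
\frac{\sin2\pi(\theta+r\alpha)-\sin2\pi(\theta+l\alpha)}{2\sin\pi\alpha}.
\end{equation}
Hence $|V_\theta|\le CW$ for $|\im\theta|\le1$. Write $H=H_N(\theta-\nu\alpha)$. Every jump changes $Y$ by one, so for complex $s$ and $\lambda$,
$$
\big\|W^{-1/2}\big(e^{sY}He^{-sY}-H^0\big)W^{-1/2}\big\|\le e^{|s|}-1+C|\lambda|.
$$
Let $\mathcal C$ be the circle $|z-\tanh\rho|=\Gamma/2$. By \eqref{HW} and Lemma \ref{gap},
$$
\|W^{1/2}(H^0-z)^{-1}W^{1/2}\|\le C
$$
for $z\in\mathcal C$, and also for real $z$ to the left of $\mathcal C$. Choose $h\le\rho_0/32$ and $\lambda_*$ small. The Neumann series then gives
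\begin{equation}\label{CT}
\|e^{sY}(H-z)^{-1}e^{-sY}\|\le C,\qquad |s|\le4h,\quad|\lambda|\le2\lambda_*,\quad|\im\theta|\le1.
\end{equation}
The sum of the series is the conjugated resolvent for imaginary $s$, and hence for all these $s$ by analyticity of the matrix elements.

Let $P$ be the Riesz projection of $H$ associated with $\mathcal C$. For real parameters, it is the spectral projection of $I$. At $\lambda=0$ it equals $JJ^*$. Set
\begin{equation}\label{Kdef}
B=J^*PJ,\qquad U=PJB^{-1/2},\qquad K=B^{-1/2}J^*HPJB^{-1/2}.
\end{equation}
By \eqref{CT}, Lemma \ref{bethe} and the Cauchy estimates in $\lambda$, both $P-JJ^*$ and $e^{sNX}(B-1)e^{-sNX}$ have norm at most $C|\lambda|$ for real $|s|\le4h$. Decrease $\lambda_*$ so that this is at most $1/2$. Then $K$ is holomorphic in $(\lambda,\theta)$ and $\|e^{sNX}Ke^{-sNX}\|\le C$. For real parameters, $U$ is an isometry onto the range of $P$, and $K=U^*HU$. For fixed $N$, the kernel of $U$ decays exponentially by the Combes--Thomas estimate.

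The construction is covariant under translations. Thus $K$ has the required form, with coefficients $c_{ab}(\lambda)$ satisfying \eqref{cab} for complex $|\lambda|\le2\lambda_*$. The reflection $i\mapsto2\nu-i$ of the chain takes $H_N(\theta-\nu\alpha)$ to $H_N(-\theta-\nu\alpha)$. By simplicity of $E(k)$, it takes $e(kX)\varphi_k$ to a multiple of $e(-kX)\varphi_{-k}$, and evaluation at $g=0$ shows that the factor is one. So $J$ intertwines the two reflections, and $K\in\mathcal A_h$.

At $\lambda=0$ we have $J^*(\partial_\lambda P)J=0$. Therefore $K=J^*H^0J$ and $\partial_\lambda K=J^*V_{\theta-\nu\alpha}J$ at that point. Consider the coefficients of
$$
J^*V_{\theta-\nu\alpha}J-F_N\cos2\pi(\theta+X\alpha).
$$
They are $O(N^2q^{N/2})$ by Lemmas \ref{bethe} and \ref{form}, since $|V_\theta|\le N$ for real $\theta$. They are also $O(e^{-4h(|a|+|b|)})$ by \eqref{cab}. Taking the geometric mean, we bound the norm $\|\cdot\|_h$ of this difference by $CNq^{N/4}$. By \eqref{cab}, the terms of higher order in $\lambda$ contribute at most $C\lambda^2$.
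\end{proof}

\section{Zeros of determinants and estimates of Green's function}

Let $K\in\mathcal A_h$ and $E\in\R$. Let $\Lambda=[-\ell,\ell]$ and $L=2\ell+1$. We denote by $K_\Lambda$ the restriction of $K$ to $\Lambda$, and put $A(z)=K_\Lambda(z)-E$. The norm
$$
|A|_\gamma=\sum_be^{\gamma|b|}\sup_n|A(n,n+b)|
$$
is submultiplicative. A {\it cosine polynomial} of degree $d$ is a polynomial of degree $d$ in $\cos2\pi z$.

\begin{lemma}\label{green}
Let $0<2\pi\varepsilon<h$. Suppose that $|A(z)^{-1}|_\gamma\le C_0$ for $\im z=\varepsilon$, and that $\det A$ has $2d$ zeros modulo $1$ in $|\im z|<\varepsilon$. Then there is a cosine polynomial $p$ of degree $d$ with these zeros, such that $\max_\R|p|=1$ and, for real $y$,
\begin{equation}\label{G1}
|p(y)|\,|A(y)^{-1}(n,n')|\le C_0e^{2\pi\varepsilon d-\gamma|n-n'|},
\end{equation}
\begin{equation}\label{G2}
|p(y)|\le C_0^2e^{2\pi\varepsilon d}\sigma_1(y)\sigma_2(y),
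\end{equation}
where $\sigma_1,\sigma_2$ are the two smallest singular values of $A(y)$.
\end{lemma}

\begin{proof}
The determinant is even and periodic, so it is a holomorphic function of $\cos2\pi z$ with $d$ zeros. This defines $p$, and $|p(z)|\le e^{2\pi d|\im z|}$ by Bernstein's inequality. The function $pA^{-1}$ is holomorphic in the strip by Cramer's rule. So is $p\bigwedge^2A^{-1}$, by Jacobi's formula for the minors of the inverse. Since $A(\bar z)=A(z)^*$, the assumed bound holds on both boundary lines. Both claims now follow from the maximum principle, as $\|\bigwedge^2A^{-1}\|=(\sigma_1\sigma_2)^{-1}$.
\end{proof}

A {\it generalized eigenfunction} is a non-zero solution of $K(\theta)\psi=E\psi$ with $|\psi(n)|\le C(1+|n|)$. Such solutions exist for spectrally a.~e.\ $E$ \cite{Han}. To prove localization, it thus suffices to show that they decay exponentially. If $G$ is the inverse of $K(\theta)-E$ restricted to $j+\Lambda$, then
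\begin{equation}\label{poisson}
\psi(n)=-\sum_{n'\in j+\Lambda}\ \sum_{n''\notin j+\Lambda}G(n,n')K(n',n'')\psi(n''),\qquad n\in j+\Lambda.
\end{equation}
Up to a shift of indices, $G=A(\theta+j\alpha)^{-1}$. In particular, if $|G(n,n')|\le G_0e^{-\gamma|n-n'|}$ and $|K(n,n')|\le Ce^{-2\gamma|n-n'|}$, then
\begin{equation}\label{poisson2}
|\psi(n)|\le CG_0L(L+|j|)e^{-\gamma(\ell-|n-j|)}.
\end{equation}

To bound $p$ from below, we apply Koksma's inequality to truncated logarithms, as in the large deviation estimates of \cite{K}. Let $\beta=1/(4\tau+4)$, and suppose that $\|k\alpha\|\ge ck^{-\tau}$ for $1\le k\le r$. By the Erd\H os--Tur\'an inequality, an orbit segment of length $r$ has discrepancy $O(r^{-4\beta})$. Also, $\int_0^1\log|2\sin\pi(y-w)|\,dy=\pi|\im w|$. Hence Koksma's inequality \cite[Chapter 2]{KuN} gives, for real $y$, $|\im w|\le1$ and $0<t\le1/2$,
\begin{equation}\label{koksma}
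\frac1r\sum_{j=0}^{r-1}\log\max\big\{|2\sin\pi(y+j\alpha-w)|,t\big\}=\pi|\im w|+O\big(t+r^{-4\beta}|\log t|\big).
\end{equation}

\begin{lemma}\label{interp}
Let $\alpha\in\DC$, $C_1\ge1$ and $0<t\le1$. Let $y_0,\dots,y_L$ form two orbit segments of length $\ell+1$. Suppose that, for each $j$, the numbers $\|y_j+y_i\|$ and $\|y_j-y_i\|$, $i\ne j$, are at least $L^{-C_1}$, with at most one exception, which is at least $t$. Then every cosine polynomial $p$ of degree at most $L$ satisfies
$$
\max_j|p(y_j)|\ge te^{-o(L)}\max_\R|p|.
$$
\end{lemma}

\begin{proof}
We have $2|\cos2\pi y-\cos2\pi y_i|=|2\sin\pi(y-y_i)|\,|2\sin\pi(y+y_i)|$. Apply \eqref{koksma} with truncation at $L^{-C_1}$. The product of these expressions over $i\ne j$ is at most $e^{o(L)}$ for all real $y$, and at least $te^{-o(L)}$ at $y=y_j$. The claim follows from the Lagrange interpolation formula.
\end{proof}

\section{Proof of Theorem \ref{main}}

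We will deduce the theorem from the following one-particle statement.

\begin{prop}\label{harper}
Given $c,\tau,h$ and $0<\delta<1$, there is $\eta\in(0,1)$ with the following property. Let $\alpha\in\DC$, $(\mu_1,\mu_2)\in\R^2\setminus\{0\}$, $R\in\mathcal A_h$, and
$$
K(\theta)=\mu_1\cos2\pi(\theta+X\alpha)+\frac{\mu_2}2(S+S^*)+R(\theta),\qquad\|R\|_h\le\eta\max(|\mu_1|,|\mu_2|).
$$
If $|\mu_2|\le(1-\delta)|\mu_1|$, then $K(\theta)$ has localization for all $\theta\in\Theta(\alpha)$. If $|\mu_1|\le(1-\delta)|\mu_2|$, then its spectrum is purely absolutely continuous for a.~e.\ $\theta$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
In \eqref{expansion}, $\mu_1=\lambda F_N$ and $\mu_2=-t_N$, so that $|\mu_1/\mu_2|=|\lambda|/\lambda_c(N)$. We have $|F_N|\ge C^{-1}\|N\alpha\|$ and
\begin{equation}\label{lcbound}
\lambda_c(N)\le CN^\tau q^N.
\end{equation}
Thus, given $\lambda_0$, the bound $|\lambda|\le\lambda_0\|N\alpha\|$ also holds in case (1) if $M$ is large. In both cases,
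$$
\|R\|_h\le C\big(N^{\tau+1}q^{N/4}+\lambda_0\big)|\mu_1|.
$$
Choose $\lambda_0$ small and then $M$ large, and apply Proposition \ref{harper} with $\delta/2$ in place of $\delta$.
\end{proof}

In the next three lemmas, $\mu_1=1$, $\mu_2=\mu$, $|\mu|\le1-\delta$, and $\gamma=\frac14\min(h,\delta)$. The spectrum then lies in $[-3,3]$.

We use the following result of Avila \cite{Av}. Let $\alpha$ be irrational and $T\colon\C/\Z\to\mathrm{SL}(2,\C)$ holomorphic. The Lyapunov exponent of the cocycle $(\alpha,T(\cdot+i\varepsilon))$ is convex and piecewise affine in $\varepsilon$. Wherever it is positive and locally affine, the cocycle is uniformly hyperbolic.

\begin{lemma}\label{line}
If $\eta$ is small, then for each $E\in[-3,3]$ there is $\varepsilon\in(0,\gamma/1000)$ such that the assumptions of Lemma \ref{green} hold for all large $\ell$, with $d\le L$ and $C_0$ independent of $\ell$.
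\end{lemma}

\begin{proof}
Let $A_0$ be the matrix $A$ with $R=0$. Fix $(\alpha,\mu,E)$, and first suppose that $\mu\ne0$. By Herman's subharmonicity bound, the exponent of
$$
T(z)=\begin{pmatrix}2(E-\cos2\pi z)/\mu&-1\\1&0\end{pmatrix}
$$
is at least $-\log|\mu|\ge4\gamma$ on every line $\im z=\varepsilon\ge0$. Hence the cocycle is uniformly hyperbolic for $\varepsilon$ in some open subinterval of $(0,\gamma/1000)$. Its stable and unstable directions are holomorphic in $z$ there. Neither is identically a coordinate axis, because $T$ preserves neither axis. We can therefore choose a line $\im z=\varepsilon$ on which both directions avoid both axes.

For an interval $\Lambda'\subset\Z$, let $D(\Lambda')$ be the upper left entry of the transfer matrix over $\Lambda'$, and let $w(\Lambda')$ be its expansion factor along the unstable direction. Then $w$ is multiplicative, and $w(\Lambda')\ge C^{-1}e^{3\gamma|\Lambda'|}$ by unique ergodicity. We always have $|D|\le Cw$. By the choice of the line, $|D|\ge w/C$ for long intervals. Cramer's rule gives, for $n\le n'$ and large $\ell$,
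$$
|A_0^{-1}(n,n')|=\frac2{|\mu|}\left|\frac{D([-\ell,n-1])D([n'+1,\ell])}{D(\Lambda)}\right|\le Ce^{-3\gamma|n-n'|}.
$$
Thus $|A_0^{-1}|_\gamma\le C$. Uniform hyperbolicity is an open condition, and the invariant directions are continuous in the parameters. So this bound holds uniformly in a neighborhood of $(\alpha,\mu,E)$.

If $\mu=0$, choose a line on which $\cos2\pi z\ne E$. The same bound in a neighborhood then follows from the Neumann series.

The parameter set $\DC\times[\delta-1,1-\delta]\times[-3,3]$ is compact, so one constant $C$ suffices. Since $|R_\Lambda(z)|_\gamma\le\eta$, for $\eta\le1/2C$ we have $|(A_0+tR_\Lambda)^{-1}|_\gamma\le2C$ on $|\im z|=\varepsilon$ for all $0\le t\le1$. By the argument principle, the number of zeros of the determinant in the strip does not depend on $t$. At $t=0$, the determinant is a trigonometric polynomial of degree $L$.
\end{proof}

\begin{lemma}\label{decay}
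If $\theta\in\Theta(\alpha)$, then every generalized eigenfunction with $E\in[-3,3]$ satisfies $|\psi(n)|\le Ce^{-\gamma|n|/6}$.
\end{lemma}

\begin{proof}
After a translation, we may assume $\psi(0)\ne0$. Let $|n|$ be large, and take $\ell=2\lfloor|n|/4\rfloor$, so that $L=|n|+O(1)$. Let $I_1=[-\ell/2,\ell/2]$ and $I_2=n+I_1$. Applying \eqref{G1} and \eqref{poisson2} at the site $0$, we get
$$
|p(\theta+j\alpha)|\le e^{-\gamma L/5},\qquad j\in I_1.
$$
The points $\theta+j\alpha$, $j\in I_1\cup I_2$, satisfy the assumptions of Lemma \ref{interp} with $t=1$. Therefore $|p(\theta+j\alpha)|\ge e^{-o(L)}$ for some $j\in I_2$. With this $j$, the estimates \eqref{G1} and \eqref{poisson2} give $|\psi(n)|\le e^{-\gamma L/5}$.
\end{proof}

This proves the first claim of Proposition \ref{harper}. For the second, we show that eigenvalues are never stationary in the phase.

\begin{lemma}\label{velocity}
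If $\theta\in\Theta(\alpha)$ and $u$ is a normalized eigenvector of $K(\theta)$, then $\langle u,K'(\theta)u\rangle\ne0$.
\end{lemma}

\begin{proof}
Assume the contrary, and let $E$ be the eigenvalue. Let $\ell$ be large and even, and put $t=e^{-\gamma\ell/24}$. For $|j|\le\ell/2$, let $u_j$ be the normalized restriction of $u(\cdot+j)$ to $\Lambda$. By Lemma \ref{decay}, the truncation error is $O(t^2)$. For $y=\theta+j\alpha$ and for $y=\theta+j\alpha+t$, Taylor's formula gives
$$
\|A(y)u_j\|\le Ct,\qquad|\langle u_j,A(y)u_j\rangle|\le Ct^2.
$$
It follows that $\sigma_1\sigma_2\le Ct^2$. Indeed, if $A(y)$ is semidefinite, then $\sigma_1\le Ct^2$. Otherwise, let $-a<0\le b$ be consecutive eigenvalues. Testing the inequality $(A+a)(A-b)\ge0$ on $u_j$ gives $ab\le Ct^2$.

By \eqref{G2}, $|p|\le Ce^{2\pi\varepsilon L}t^2$ at all these $L+1$ points. Lemma \ref{interp} then yields $t^{-1}\le e^{2\pi\varepsilon L+o(L)}$. This is false for large $L$, since $2\pi\varepsilon<\gamma/48$.
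\end{proof}

\begin{proof}[Proof of the second claim of Proposition \ref{harper}]
Let $\widehat K$ be the family with coefficients $\widehat c_{ab}=c_{-b,a}$. This exchanges $\mu_1$ and $\mu_2$ and preserves $\|R\|_h$. Hence Lemmas \ref{decay} and \ref{velocity} apply to $\widehat K(x)/\mu_2$ for $x\in\Theta(\alpha)$.

For each integer $C'$, the set of triples $(x,E,u)$ with
$$
\widehat K(x)u=Eu,\qquad\|u\|=1,\qquad|u(r)|\le C'e^{-\gamma|r|/6}
$$
is compact. Choose countably many Borel sections which are dense in each fiber over $x$, and apply Lusin's theorem. We obtain countably many compact sets $\mathcal B\subset\Theta(\alpha)$, each with a continuous section $(E(x),u_x)$, such that the resulting vectors $u_x$ are total in $\ell^2(\Z)$ for a.~e.\ $x$. As $x,x'\to x_0$ within $\mathcal B$,
$$
\frac{E(x)-E(x')}{x-x'}=\frac{\langle u_{x'},(\widehat K(x)-\widehat K(x'))u_x\rangle}{(x-x')\langle u_{x'},u_x\rangle}\longrightarrow\langle u_{x_0},\widehat K'(x_0)u_{x_0}\rangle\ne0.
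$$
So $E$ is locally bi-Lipschitz on $\mathcal B$, and preimages of null sets are null.

For $f\in L^2(\mathcal B)$, put
$$
(\Phi_\theta f)(n)=\int_{\mathcal B}e(nx)\sum_re\big(r(\theta+n\alpha)\big)u_x(r)f(x)\,dx.
$$
By Parseval's identity and the decay of $u_x$, the map $\Phi_\theta\colon L^2(\mathcal B)\to\ell^2(\Z)$ is bounded. Direct substitution gives $K(\theta)\Phi_\theta f=\Phi_\theta(Ef)$. Hence $\Phi_\theta$ intertwines the spectral projections, and its range lies in the absolutely continuous subspace of $K(\theta)$.

The same formula, with $u_x(r)f(x)$ replaced by an arbitrary function of $(x,r)$, defines a unitary operator on $L^2(\T\times\Z)$. The functions $\mathbf 1_{\mathcal B}(x)e(jx)u_x(r)$, taken over all sections and all $j\in\Z$, form a countable total set. So do their images. Therefore the ranges of the maps $\Phi_\theta$ are total in $\ell^2(\Z)$ for a.~e.\ $\theta$.
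\end{proof}

\section{A large deviation theorem for resonant particle numbers}

If $\|N\alpha\|$ is smaller than $|\lambda|$, the remainder in \eqref{expansion} may exceed the cosine. In this section we assume that $0<|\lambda|\le\lambda_1$, where $\lambda_1$ is small, and that $\alpha$ belongs to
$$
\mathcal D_L=\big\{\alpha\colon\ \|N\alpha\|\le|\lambda|^{1/2},\quad\|k\alpha\|\ge ck^{-\tau}\ \text{ for }1\le k\le L\big\}
$$
for some $L\ge N$. Then $|\lambda|\ge c^2N^{-2\tau}$. In particular, by decreasing $\lambda_1$ we may assume that $N$ is as large as we wish. Let $K$ be the family from Proposition \ref{eff}, and let $v(\theta)=\sum_ac_{a0}e(a\theta)$ be its diagonal entry at the origin.

\begin{lemma}\label{harmonic}
We have $|c_{10}|\ge C^{-1}N^{-3\tau}$.
\end{lemma}

\begin{proof}
We first consider one end of the droplet. Let $\mathcal Y$ be the graph of configurations obtained from $\{-\frac12,-\frac32,\dots\}$ by finitely many jumps, and let $|y|$ be the total displacement. A configuration is described by the ends of its clusters. These are integers
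$$
r_0<l_1<r_1<\dots<l_k<r_k,\qquad\textstyle\sum r_i=\sum l_i.
$$
Define $H^+(\theta)$ on $\ell^2(\mathcal Y)$ by \eqref{HN}, in the sense of forms, with
$$
W^+=k+\frac12,\qquad V_\theta^+=\frac{\sum_i\sin2\pi(\theta+r_i\alpha)-\sum_i\sin2\pi(\theta+l_i\alpha)}{2\sin\pi\alpha}.
$$
At each vertex there is one more jump to the right than to the left. By \eqref{edge} and Proposition \ref{kink} on growing intervals, at $\lambda=0$ the operator $H^+$ has the normalized ground state $\Omega=\mathrm{const}\cdot q^{|y|}$, with energy $\frac12\tanh\rho$ and a gap of at least $\Gamma$.

The proof of \eqref{CT} applies, with $|y|$ in place of $Y$ and a circle around this eigenvalue. Hence the eigenvalue continues to a bounded holomorphic function $\mathcal E(\theta)$ of small $\lambda$. For real parameters, applying the Riesz projection to $\Omega$ gives a normalized eigenvector with
$$
\|\Omega_\theta-\Omega\|\le C|\lambda|,\qquad\|e^{h|y|}\Omega_\theta\|\le C.
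$$

Changing the signs of all $r_i,l_i$ is an automorphism of $\mathcal Y$. It takes $V^+_\theta$ to $V^+_{1/2-\theta}$. Thus $\mathcal E(\theta)=\mathcal E(1/2-\theta)$, and the first harmonic of $\mathcal E$ has the form $w(\lambda)\sin2\pi\theta$. By \eqref{BOeq},
$$
\langle\Omega,V_\theta^+\Omega\rangle=\re\frac{e(\theta-\alpha/2)}{\Pi\,(1-\zeta^{-1})}=\frac{\sin2\pi\theta}{2\vartheta(\alpha)}.
$$
So $w(\lambda)=\lambda/2\vartheta(\alpha)+O(\lambda^2)$, and $|w(\lambda)|\ge|\lambda|/C$.

Now consider the configurations of $\cX_N$ within $N/4$ jumps of $\{X=0,\ g=0\}$. They correspond to pairs $(y,y')\in\mathcal Y^2$ with $|y|+|y'|\le N/4$. By \eqref{telescope}, on this set $H=H_N(\theta-\nu\alpha)$ has the same matrix elements as
$$
H^+(N\alpha/2+\theta)\otimes1+1\otimes H^+(N\alpha/2-\theta).
$$
Let $\Psi$ be the product of the two ground states, cut off to $|y|+|y'|\le N/5$, and let $\widetilde v(\theta)=\mathcal E(N\alpha/2+\theta)+\mathcal E(N\alpha/2-\theta)$. Then
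$$
\|(H-\widetilde v(\theta))\Psi\|\le CNe^{-hN/5},\qquad\|(H-v(\theta))U\delta_0\|\le Ce^{-4hN},
$$
where the second bound follows from \eqref{cab}. For small $\lambda$ and large $N$, both $\Psi$ and $U\delta_0$ are close to $J_*\delta_0$, so $|\langle U\delta_0,\Psi\rangle|\ge1/2$. Hence $|v-\widetilde v|\le CNe^{-hN/5}$ on $\R$, and
$$
c_{10}=w(\lambda)\sin\pi N\alpha+O(Ne^{-hN/5}).
$$
The first term is at least $C^{-1}N^{-3\tau}$ in absolute value.
\end{proof}

From now on, $\gamma=hN$ and $\varkappa=\gamma/200$. By \eqref{cab}, $|K(n,n')|\le Ce^{-2\gamma|n-n'|}$.

\begin{theorem}\label{ldt}
Let $L=2\ell+1$ be large, depending on $N$. For $\alpha\in\mathcal D_L$ and $|E|\le2$, there is a union $Z(\alpha,E)\subset\T$ of at most $L^2$ intervals of length $2e^{-L^\beta}$ with the following property. If $y\notin Z(\alpha,E)$, then for some integer $0\le i<\sqrt L$,
\begin{equation}\label{strong}
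|A(y+i\alpha)^{-1}(n,n')|\le e^{\varkappa L-\gamma|n-n'|},\qquad n,n'\in\Lambda.
\end{equation}
\end{theorem}

\begin{proof}
We choose a line in the complex plane as in \cite{SS}. The function $v-E$ is bounded by $C$ for $2\pi|\im z|\le3h$, and $\max_\R|v-E|\ge|c_{10}|$. By Lemma \ref{harmonic} and Jensen's formula, it has at most $C\log N$ zeros in $2\pi|\im z|\le2h$. Choose a line $\im z=\varepsilon$, $0<2\pi\varepsilon<h$, at distance at least $1/(C\log N)$ from them. Dividing by the zeros and using Harnack's inequality, we find that on this line
$$
|v-E|\ge e^{-C\log N\log\log N}\ge e^{-\sqrt N}.
$$
By \eqref{cab}, the off-diagonal part of $A$ has norm $|\cdot|_\gamma$ at most $Ce^{-3hN}$. The Neumann series and the argument principle show that Lemma \ref{green} applies, with $C_0=2e^{\sqrt N}$ and $d\le CL\log N$.

Write $|p(y)|=p_0\prod_{k=1}^{2d}|2\sin\pi(y-w_k)|$. Since $\max_\R|p|=1$ and $|\im w_k|\le1$, we have $p_0\ge e^{-Cd}$. Let $r=\lfloor\sqrt L\rfloor$. Let $Z(\alpha,E)$ be the set of $y$ such that $\|y+j\alpha-\re w_k\|<e^{-L^\beta}$ for some $k$ and some $0\le j<r$. Outside this set, \eqref{koksma} with $t=e^{-L^\beta}$ gives
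$$
\frac1r\sum_{j=0}^{r-1}\log|p(y+j\alpha)|\ge-Cd.
$$
One of the terms is therefore at least $-Cd$. Now \eqref{G1} implies \eqref{strong}, since $C\log N\le\varkappa/2$ for large $N$.
\end{proof}

\section{Proof of Theorem \ref{allN}}

Take $\lambda_1\le\min(\lambda_0^2,\lambda_*)$. If $\|N\alpha\|\ge|\lambda|^{1/2}$, then $|\lambda|\le\lambda_0\|N\alpha\|$, and Theorem \ref{main} applies. For the remaining case, fix $N$, $\lambda$ and $\theta$. We will prove that $K(\theta)$ has localization for a.~e.\ $\alpha\in\bigcap_L\mathcal D_L$. This suffices, by Fubini's theorem and a countable union over $N$, since the shift of $\theta$ by $\nu\alpha$ preserves measure. Constants may now depend on $N$ and $\Delta$.

\smallskip
\noindent{\it Polynomial approximation.} The coefficients of $K$ depend on $\alpha$. We claim that, for large $L$, there is a self-adjoint covariant family $\widetilde K$ with $\|K-\widetilde K\|\le e^{-\gamma L}$ for all real phases and all $\|\alpha\|\ge c$, whose entries in $[-L^4,L^4]$ are trigonometric polynomials of degree at most $L^8$ in the phase and in $\alpha/2$.

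Indeed, truncate the Taylor series of \eqref{Kdef} in $\lambda$ at order $L^2$. The error is $O(2^{-L^2})$. The coefficient of $\lambda^r$ is a sum of at most $C^r$ contour integrals of products of $O(r)$ factors $J$, $J^*$, $(H^0-z)^{-1}$ and $V$. The first three do not depend on $\alpha$ or on the phase, and their kernels decay exponentially. Cut these kernels off at distance $L^3$, which produces an error $O(C^{L^2}e^{-L^3/C})$. The entries in question then involve only configurations within distance $CL^5$ of the origin, so they have degree at most $CL^7$. Finally, take the self-adjoint part.

\smallskip
\noindent{\it Elimination of frequencies.} For $k=1,2,3$, call a matrix $A$ on $\Lambda$ {\it $k$-good} if it is invertible and
$$
|A^{-1}(n,n')|\le ke^{\varkappa L}\ \text{ for all }n,n',\qquad|A^{-1}(n,n')|\le ke^{-10\varkappa L}\ \text{ for }|n-n'|\ge L/10.
$$
A matrix satisfying \eqref{strong} is $1$-good. For large $L$ and $k=1,2$, the resolvent identity shows that a perturbation of norm at most $e^{-13\varkappa L}$ takes a $k$-good matrix to a $(k+1)$-good one.

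Let $\mathcal S$ be the set of $(\alpha,y)\in\mathcal D_L\times\T$ for which there exist $j\le L^4$ and $E\in[-2,2]$ such that
\begin{enumerate}
\item $E$ is an eigenvalue of $\widetilde K_{[-j,j]}(\theta)$;
\item none of the matrices $\widetilde K_\Lambda(\theta+y+i\alpha)-E$, $0\le i<\sqrt L$, is $2$-good.
\end{enumerate}
Put $t=e^{-L^\beta}$. For each $\alpha$, at most $3L^8$ energies satisfy (1). Theorem \ref{ldt} gives $|\mathcal S|\le L^{11}t$.

By Cramer's rule, for fixed $y$ the conditions (1) and (2) are Boolean combinations of at most $L^C$ polynomial inequalities of degree at most $L^C$ in $(\cos\pi\alpha,\sin\pi\alpha,E)$. A subset of $\R^3$ defined by $s$ polynomials of degree at most $d$ has at most $C(sd)^3$ connected components \cite[Chapter 7]{BPR}. Also, $\mathcal D_L$ consists of $O(L^2)$ intervals. Hence each section $\mathcal S^y=\{\alpha\colon(\alpha,y)\in\mathcal S\}$ is a union of at most $L^{C_2}$ intervals.

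Let $R=L^{C_2+2}$. Following \cite[Section 6]{BG}, we write
$$
\sum_{R\le n\le R^2}\int_0^1\mathbf 1_{\mathcal S}(\alpha,n\alpha)\,d\alpha=\int_0^1\sum_{R\le n\le R^2}\frac1n\sum_{k=0}^{n-1}\mathbf 1_{\mathcal S^y}\Big(\frac{y+k}n\Big)\,dy.
$$
Outside a set of $y$ of measure $L^Ct^{1/2}$, we have $|\mathcal S^y|\le t^{1/2}$ and $\|ky\|>R^4t^{1/2}$ for $1\le k\le R^2$. For such $y$, the points $(y+k)/n$ are more than $t^{1/2}$ apart. Each interval of $\mathcal S^y$ contains at most one of them, so the integrand is at most $L^{C_2}/R=L^{-2}$. For the other $y$, it is at most $R^2$. The integral is therefore $O(L^{-2})$. Negative $n$ are treated in the same way. By the Borel--Cantelli lemma, a.~e.\ $\alpha\in\bigcap_L\mathcal D_L$ satisfies
\begin{equation}\label{nores}
(\alpha,n\alpha)\notin\mathcal S\quad\text{for }R\le|n|\le R^2\text{ and all large odd }L.
\end{equation}

\smallskip
\noindent{\it Exponential decay.} Fix such an $\alpha$. Let $\psi$ be a generalized eigenfunction of $K(\theta)$ with energy $E$ in the spectrum, so that $|E|\le3/2$. By the Diophantine condition, at most $L^2$ integers $|n|\le2L^4$ satisfy $\theta+n\alpha\in Z(\alpha,E)$. For all other $n$ in this range, \eqref{strong} and \eqref{poisson2} give $|\psi(n)|\le e^{-\gamma L/3}$.

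Choose $j\in[L,L^4]$ such that no exceptional integer lies within distance $L$ of $j$ or $-j$. Then
$$
\|(K_{[-j,j]}(\theta)-E)\mathbf 1_{[-j,j]}\psi\|\le e^{-\gamma L/4},
$$
while $\|\mathbf 1_{[-j,j]}\psi\|$ is bounded below. So $\widetilde K_{[-j,j]}(\theta)$ has an eigenvalue within $e^{-\gamma L/5}$ of $E$. By \eqref{nores}, for each $R\le|n|\le R^2$ one of the matrices $K_\Lambda(\theta+(n+i)\alpha)-E$, $0\le i<\sqrt L$, is $3$-good.

Apply \eqref{poisson} to that box. In each term, either $|n-n'|\ge L/10$ or $|n'-n''|\ge L/3$. In both cases $|G(n,n')K(n',n'')|\le Ce^{-\varkappa L-2\varkappa|n-n''|}$. Therefore, for large $L$,
$$
|\psi(n)|\le\frac12\sup_{n''}e^{-\varkappa|n-n''|}|\psi(n'')|,\qquad R\le|n|\le R^2.
$$
Let $2R\le|n_0|\le R^2/2$. The function $e^{-\varkappa|n-n_0|}|\psi(n)|$ attains a positive maximum, and the last inequality shows that it does so outside $R\le|n|\le R^2$. Hence $|\psi(n_0)|\le C|n_0|e^{-\varkappa|n_0|/2}$. As $L$ varies, these ranges cover all large $|n_0|$. This proves Theorem \ref{allN}.\qed

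\begin{proof}[Proof of Corollary \ref{whole}]
Apply Theorem \ref{allN} with $\Delta_0=2$ and $\delta=1/2$. If $\Delta$ is large, then $\rho\ge M$, and \eqref{lcbound} gives $\lambda_c(N)\le Cq^2\le1/2\Delta$ for all $N\ge2$. The sector $N=1$ is covered by \cite{J}.
\end{proof}

\end{document}
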